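\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An Integral Test for Martingale Schr\"odinger Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nutz and Wiesel constructed integrable potentials for the martingale Schr\"odinger bridge on the real line under a support condition, and left open whether that condition is needed. We show that it cannot be dropped, and we replace it by the finiteness of one explicit integral of the marginals. This test is sufficient for all irreducible marginals. It is also necessary if the second marginal has a regular density, for instance a log-concave one. For arbitrary irreducible marginals, the test holds if and only if all intermediate pairs with a comparable gap in convex order have integrable potentials.
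\end{abstract}

\maketitle

\section{Introduction}

Given centered laws $\mu,\nu$ on $\R$ in convex order, denote by $\cM(\mu,\nu)$ their martingale couplings and by $H$ the relative entropy. The \emph{martingale Schr\"odinger bridge} is the solution $\pi^*$ of
\begin{equation}\label{eq:MSB}
\inf_{\pi\in\cM(\mu,\nu)}H(\pi|\mu\otimes\nu).
\end{equation}
Problems of this type go back to Henry-Labord\`ere \cite{HL}, who used them to calibrate models to option prices. Nutz and Wiesel \cite[Theorem~2.4]{NW} proved that
\begin{equation}\label{eq:gibbs}
\frac{d\pi^*}{d(\mu\otimes\nu)}(x,y)=e^{f(x)+g(y)-h(x)(y-x)},\qquad f\in L^1(\mu),\quad g\in L^1(\nu).
\end{equation}
The integrability is what makes the \emph{potentials} $(f,g,h)$ a solution of the dual problem. In financial terms, it gives the static positions $f$ and $g$ a finite price.

Their theorem has two hypotheses. The first is that some martingale coupling is equivalent to $\mu\otimes\nu$ and has finite entropy. The second is that $\nu$ charges both $(-\infty,s_-]$ and $[s_+,\infty)$, where $s_\pm$ are the endpoints of the support of $\mu$. This forces $\mu$ to have bounded support, and so excludes Gaussian and Black--Scholes marginals. Whether the second hypothesis can be removed is left open in \cite{NW}.

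We show that it cannot: for every $\nu$ that lacks an atom at one end of its support, some $\mu$ satisfies the first hypothesis while \eqref{eq:gibbs} fails (Proposition~\ref{pr:counter}). Our main purpose is to find the condition that should take its place. Let $\varphi_\rho(k)=\int|y-k|\,\rho(dy)$, let $I=\{\varphi_\mu<\varphi_\nu\}$, and consider
\begin{equation}\label{eq:T}
T(\mu,\nu):=\int_I\frac{\varphi_\mu(y)-|y|}{\varphi_\nu(y)-\varphi_\mu(y)}\,\nu(dy).
\end{equation}
The integrand is the price of an out-of-the-money option divided by the price of the calendar spread with the same strike. For irreducible marginals we prove three statements.
\begin{enumerate}
\item If $T(\mu,\nu)<\infty$, all conclusions of \cite[Theorem~2.4]{NW} hold, with the bound $\|f\|_{L^1(\mu)}\le1+2T(\mu,\nu)$. Finite entropy is then a consequence and need not be assumed (Theorem~\ref{thm:main}).
\item If $\nu$ has a regular density, such as a log-concave, lognormal or power-tailed one, then for every $\mu$ the representation \eqref{eq:gibbs} holds if and only if $T(\mu,\nu)<\infty$ (Theorem~\ref{thm:necessary}).
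\item With no regularity at all, $T(\mu,\nu)<\infty$ if and only if \eqref{eq:gibbs} holds for every irreducible pair that lies between $\mu$ and $\nu$ in convex order and retains a fixed fraction of the gap $\varphi_\nu-\varphi_\mu$ (Theorem~\ref{thm:stable}).
\end{enumerate}
The regularity in (2) cannot be omitted. For lattice laws with geometric tails we find a different exact test, in which the integrand enters through its logarithm (Proposition~\ref{pr:lattice}).

Several works after \cite{NW} have obtained dual attainment with a cost function or in higher dimension. Chen, Conforti, Ren and Wang \cite{CCRW} assume a martingale coupling with bounded log-density. Carlier, Malamut and Sylvestre \cite{CMS} and Kazeykina, Ren and Wang \cite{KRW} treat compactly supported marginals in $\R^d$. Chen, Xu and Zhang \cite{CXZ} allow $\nu$ to be unbounded in $\R^d$, again given a coupling with bounded log-density. In each of these results $\mu$ has bounded support. Backhoff, Beiglb\"ock, Bifronte and Ley \cite{BBBL} describe the bridge through a classical Schr\"odinger problem when the dual is attained, and we use the exponential family that appears there. They also announce work of Hasenbichler, Pammer and Schrott on dual maximizers for irreducible pairs, and point out that one should consider a relaxed dual without integrability. For unregularized martingale transport, failure of integrability was exhibited in \cite[Example~8.4]{BNT}. We are not aware of an earlier criterion for \eqref{eq:gibbs} that is both necessary and sufficient and is explicit in the marginals.

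Section~\ref{se:main} fixes the setting and states the results, and Section~\ref{se:proofs} proves them. Section~\ref{se:closing} discusses a threshold example and the lattice case.

\section{Main Results}\label{se:main}

The marginals below are always centered probability measures on $\R$ with finite first moment. For such a law $\rho$, let $C_\rho(k)=\int(y-k)^+\rho(dy)$ be its call function and
\[
w_\rho(k):=\tfrac12\big(\varphi_\rho(k)-|k|\big)=C_\rho(k)-k^-=\min\Big\{\int(y-k)^+\rho(dy),\int(k-y)^+\rho(dy)\Big\}.
\]
The function $w_\rho$ increases on $(-\infty,0]$, decreases on $[0,\infty)$, and satisfies $w_\rho''=\rho-\delta_0$. The convex order $\mu\preceq_c\nu$ means $C_\mu\le C_\nu$, and any convex function between two call functions is again a call function. Given $\mu\preceq_c\nu$, we abbreviate
\[
w:=w_\nu,\qquad D:=w_\nu-w_\mu=C_\nu-C_\mu,\qquad I:=\{D>0\}.
\]
The following holds throughout, except where we construct the marginals ourselves.

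\begin{assumption}\label{ass:irred}
The pair $(\mu,\nu)$ is \emph{irreducible}: $I$ is an interval and $\mu(I)=1$.
\end{assumption}

For $\nu\ne\delta_0$, this is equivalent to the existence of a martingale coupling equivalent to $\mu\otimes\nu$ (see \cite[Remark~2.2]{NW}, which is based on \cite{BNT}). In particular, it is necessary for \eqref{eq:gibbs}. It implies that $I=(t_-,t_+)=\{w>0\}$ is the interior of the convex hull of the support of $\nu$, and that $0\in I$. In this notation,
\[
T(\mu,\nu)=\int_I\frac{w_\mu}{D}\,d\nu=\int_I\frac wD\,d\nu-\nu(I).
\]
As $D$ is continuous, finiteness depends only on the behavior near $t_\pm$.

We say that $(\mu,\nu)$ \emph{admits integrable potentials} if some $\pi^*\in\cM(\mu,\nu)$ satisfies \eqref{eq:gibbs} with Borel functions $f,g,h:\R\to\R$. Let $\cM_{\rm fin}(\mu,\nu)$ be the set of martingale couplings with $H(\pi|\mu\otimes\nu)<\infty$.

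\begin{theorem}[Potentials]\label{thm:main}
If $T:=T(\mu,\nu)<\infty$, then $(\mu,\nu)$ admits integrable potentials. The coupling $\pi^*$ in \eqref{eq:gibbs} is the unique optimizer of \eqref{eq:MSB}, we have $h(x)(y-x)\in L^1(\pi)$ for all $\pi\in\cM_{\rm fin}(\mu,\nu)$, and
\[
H(\pi^*|\mu\otimes\nu)=\int f\,d\mu+\int g\,d\nu\le1+2T.
\]
The potentials are unique up to the shifts $(f-\alpha x-\beta,\,g+\alpha y+\beta,\,h+\alpha)$ with $\alpha,\beta\in\R$. They can be chosen such that
\[
f\ge0,\qquad xh(x)\le0,\qquad\int f\,d\mu\le1+2T,\qquad\int|g|\,d\nu\le3+2T.
\]
\end{theorem}

The strong duality of \cite[Corollary~2.5]{NW} is deduced there from these conclusions alone, so it also holds whenever $T<\infty$.

\begin{remark}\label{rk:compare}
(a) If $\mu$ has no mass near $t_+$, then $w_\mu=0$ near $t_+$. If $t_+$ is an atom of $\nu$, then $w_\mu(k)=o(t_+-k)$ whereas $w(k)\ge\nu(\{t_+\})(t_+-k)$ for $k\in[0,t_+)$. In both cases $w_\mu/D\to0$ at $t_+$. The support condition of \cite{NW} states that one of these two cases occurs at each end of $I$. Thus Theorem~\ref{thm:main} contains \cite[Theorem~2.4]{NW}, and shows that the finite entropy assumed there is automatic.

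(b) If $w_\mu\le\lambda w$ for some $\lambda<1$, then $T\le\lambda/(1-\lambda)$. This covers the case where $\mu$ is the image of an arbitrary $\nu\neq\delta_0$ under $y\mapsto\lambda y$, and hence Gaussian marginals. It also covers Black--Scholes marginals after centering, since for those $w_\mu/w\to0$ at both ends of $I$.
\end{remark}

For the converse we ask that the density of $\nu$ does not drop abruptly on the natural scale of its tails.

\begin{assumption}\label{ass:reg}
The restriction $\nu|_I$ has a density $\rho$, extended by zero outside $I$, and there is $\kappa\in(0,1]$ with the following property. For all $y$ outside some compact subset of $I$ with $\rho(y)>0$,
\[
\rho(z)\ge\kappa\rho(y)\quad\text{whenever}\quad|z-y|\le\kappa s(y),\qquad\text{where }s(y):=\sqrt{w(y)/\rho(y)}.
\]
\end{assumption}

\begin{remark}\label{rk:reg}
Every log-concave density satisfies Assumption~\ref{ass:reg} with $\kappa=1/e$. Indeed, let $r$ be maximal such that $\rho\ge\rho(y)/e$ on $(y-r,y+r)$. Log-concavity gives $\rho\le e\rho(y)$ on this interval and, for at least one choice of sign, $\rho(y\pm u)\le\rho(y)e^{-u/r}$ for $u>r$. Hence $w(y)\le(e/2+2/e)\rho(y)r^2$, so that $s(y)/e<r$. The assumption also holds for densities comparable to a power at each end of $I$, where $s(y)$ is comparable to $|y|$ or $|t_\pm-y|$. It holds for lognormal densities as well, where $s$ is comparable to $1/|(\log\rho)'|$ in the tails.
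\end{remark}

\begin{theorem}[Necessity]\label{thm:necessary}
Under Assumption~\ref{ass:reg}, the pair $(\mu,\nu)$ admits integrable potentials if and only if $T(\mu,\nu)<\infty$.
\end{theorem}

The next result identifies what the test measures when $\nu$ is arbitrary. Call an irreducible pair $(\mu',\nu')$ \emph{intermediate} if, for some $c>0$,
\[
\mu\preceq_c\mu'\preceq_c\nu'\preceq_c\nu\qquad\text{and}\qquad\varphi_{\nu'}-\varphi_{\mu'}\ge c\,(\varphi_\nu-\varphi_\mu).
\]

\begin{theorem}[General marginals]\label{thm:stable}
We have $T(\mu,\nu)<\infty$ if and only if every intermediate pair admits integrable potentials.
\end{theorem}

Thus $T<\infty$ is the weakest sufficient condition for \eqref{eq:gibbs} that is inherited by intermediate pairs. Finally, we answer the question of \cite{NW}.

\begin{proposition}\label{pr:counter}
Let $\nu\ne\delta_0$, and suppose that at least one end of its support is infinite or is not an atom. Then there is an irreducible pair $(\mu,\nu)$ that does not admit integrable potentials, although some $\bar\pi\in\cM_{\rm fin}(\mu,\nu)$ is equivalent to $\mu\otimes\nu$.
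\end{proposition}

By Remark~\ref{rk:compare}(a), no such $\mu$ exists if both ends are atoms.

\section{Proofs}\label{se:proofs}

\begin{remark}[Proof idea]
The kernels $\pi^*_x$ belong to a single exponential family $(p_u)$, and $\int f\,d\mu$ is essentially the integral of $w_\mu$ against the measure $\int p_u\,du$. The key estimate (Lemma~\ref{le:key}) bounds that measure by $2\nu/D$, with no reference to the unknown potentials. We prove it for finitely supported $\mu$ and then pass to the limit. In the other direction, a small value of $D(z)$ means that little mass crosses $z$. The conditional law of $x$ given $y$ must then change quickly as $y$ passes $z$, which forces curvature on the convex function $-g$ (Lemma~\ref{le:curv}).
\end{remark}

Both directions start from a formula for $D$. Given $\pi\in\cM(\mu,\nu)$ with kernel $\pi_x$, set
\[
v(x,k):=\min\Big\{\int(y-k)^+\pi_x(dy),\int(k-y)^+\pi_x(dy)\Big\}=\int(y-k)^+\pi_x(dy)-(x-k)^+.
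\]
The minimum is given by the first term if $x\le k$ and by the second if $x>k$. Therefore
\begin{equation}\label{eq:cross}
D(k)=\int v(x,k)\,\mu(dx)=\int\big[(y-k)^+\1_{x\le k}+(k-y)^+\1_{x>k}\big]\,\pi(dx,dy).
\end{equation}

We begin with the verification argument, which is essentially that of \cite{NW}.

\begin{lemma}\label{le:verif}
If $\pi^*\in\cM(\mu,\nu)$ satisfies \eqref{eq:gibbs}, then it is the unique optimizer of \eqref{eq:MSB}, with value $\int f\,d\mu+\int g\,d\nu$. Moreover, $h(x)(y-x)\in L^1(\pi)$ for all $\pi\in\cM_{\rm fin}(\mu,\nu)$, and the potentials are unique up to the shifts in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Let $q$ be the density of $\pi^*$. Under a martingale coupling, the positive and negative parts of $h(x)(y-x)$ have the same conditional expectation given $x$. So if one of them is integrable, then $h(x)(y-x)$ is integrable with mean zero. This applies to $\pi^*$ because $q(\log q)^-\le1$. It applies to $\pi\in\cM_{\rm fin}(\mu,\nu)$ with density $q'$ because $q'(\log q)^+\le q'(\log q')^++q$. In both cases $\log q$ has integral $\int f\,d\mu+\int g\,d\nu$, whence
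\[
H(\pi|\mu\otimes\nu)=H(\pi|\pi^*)+H(\pi^*|\mu\otimes\nu).
\]
This proves optimality and uniqueness of $\pi^*$. The difference $(\tilde f,\tilde g,\tilde h)$ of two triplets of potentials thus satisfies $\tilde f(x)+\tilde g(y)=\tilde h(x)(y-x)$ a.e. Fixing a typical $x$ gives $\tilde g(y)=\alpha y+\beta$. As $\nu$ is not a Dirac measure, it follows that $\tilde h=\alpha$ and $\tilde f(x)=-\alpha x-\beta$.
\end{proof}

We call potentials \emph{normalized} if $e^g\nu$ is a centered probability measure, $f\ge0$ and $xh(x)\le0$.

\begin{lemma}\label{le:finite}
If $\mu$ has finite support, then $(\mu,\nu)$ admits normalized integrable potentials.
\end{lemma}

\begin{proof}
Write $\mu=\sum_{i=1}^na_i\delta_{x_i}$ with $a_i>0$ and $x_1<\dots<x_n$ in $I$. For affine functions $\ell_1,\dots,\ell_n$, let
\[
\psi=\log\sum_ia_ie^{\ell_i},\qquad\Phi=\sum_ia_i\ell_i(x_i)-\int\psi\,d\nu.
\]
Adding a common affine function to all $\ell_i$ leaves $\Phi$ unchanged, so to maximize $\Phi$ we may fix $\ell_1=0$. With $\phi=\max_i\ell_i$ we have $\Phi\le\Gamma-\log\min_ia_i$, where
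\[
\Gamma:=\sum_ia_i\ell_i(x_i)-\int\phi\,d\nu=-\sum_ia_i(\phi-\ell_i)(x_i)-\int D\,d\phi'\le0.
\]
If $\Gamma=0$, then $\phi$ is affine on $I$ and each $\ell_i$ touches it from below at an interior point, so all $\ell_i$ vanish. Since $\Gamma$ is continuous and positively homogeneous, $\Phi$ tends to $-\infty$ at infinity and has a maximizer. The first-order conditions state that $e^{\ell_i-\psi}\nu$ is a probability measure with mean $x_i$. Together with $\sum_ia_ie^{\ell_i-\psi}=1$, this gives \eqref{eq:gibbs} with $g=-\psi$, $f(x_i)=\ell_i(x_i)$ and $h(x_i)=-\theta_i$, where $\theta_i$ is the slope of $\ell_i$.

To normalize, define
\begin{equation}\label{eq:family}
\Lambda(u)=\log\int e^{uy-\psi(y)}\nu(dy)\in(-\infty,\infty],\qquad p_u(dy)=e^{uy-\Lambda(u)-\psi(y)}\nu(dy).
\end{equation}
Then $\ell_i(y)=\theta_iy-\Lambda(\theta_i)$ and $\pi^*_{x_i}=p_{\theta_i}$. On $[\min_i\theta_i,\max_i\theta_i]$, dominated convergence shows that the mean $m(u)$ of $p_u$ is finite and continuous, and that $m=\Lambda'$. It is strictly increasing because $\nu$ is not a Dirac measure. Hence $\theta_1<\dots<\theta_n$, and since $x_1\le0\le x_n$, there is $u_0\in[\theta_1,\theta_n]$ with $m(u_0)=0$. After subtracting $u_0y-\Lambda(u_0)$ from every $\ell_i$, we have $u_0=0$ and $\Lambda(0)=0$. Then $e^{-\psi}\nu=p_0$ is a centered probability measure, $\theta_ix_i\ge0$, and
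\begin{equation}\label{eq:fFormula}
f(x_i)=\theta_ix_i-\Lambda(\theta_i)=\int_0^{\theta_i}\big(x_i-m(u)\big)\,du\ge0.\qedhere
\end{equation}
\end{proof}

The following is the key estimate.

\begin{lemma}\label{le:key}
In the setting of Lemma~\ref{le:finite}, let $A(k):=\int_\R e^{uk-\Lambda(u)-\psi(k)}\,du$. Then
\[
A\le\frac2D\quad\text{on }I\qquad\text{and}\qquad\int f\,d\mu\le1+\int_Iw_\mu A\,d\nu\le1+2T(\mu,\nu).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $Z$ be a random variable with $0<E[Z^+]<\infty$, and let $p=P(Z>0)$. Jensen's inequality on $\{Z>0\}$ gives $E[e^{sZ}]\ge p\exp(sE[Z^+]/p)$ for $s\ge0$. Consequently,
\begin{equation}\label{eq:laplace}
\int_0^\infty\frac{ds}{E[e^{sZ}]}\le\frac1{E[Z^+]}.
\end{equation}
Fix $k\in I$. The substitution $u=\theta_i+s$ shows that, for every $i$,
\begin{equation}\label{eq:A}
A(k)=e^{\ell_i(k)-\psi(k)}\int_\R\frac{ds}{\int e^{s(y-k)}\,\pi^*_{x_i}(dy)}.
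\end{equation}
Applying \eqref{eq:laplace} to $Z=\pm(y-k)$ under $\pi^*_{x_i}\sim\nu$ yields $v(x_i,k)A(k)\le2e^{\ell_i(k)-\psi(k)}$. We multiply by $a_i$ and sum over $i$. By \eqref{eq:cross} and the definition of $\psi$, the result is $D(k)A(k)\le2$.

\emph{Step 2.} Since $m$ is increasing with $m(0)=0$ and $m(\theta_i)=x_i$, summing \eqref{eq:fFormula} gives
\[
\int f\,d\mu=\int_{\theta_1}^{\theta_n}w_\mu(m(u))\,du.
\]
For $u\in[0,\theta_n]$, convexity of $C_\mu$ implies
\[
w_\mu(m(u))=C_\mu(m(u))\le\int\big(w_\mu(y)+y^-\big)\,p_u(dy).
\]
As $p_0$ is centered, we have $\Lambda\ge0$. Therefore
\[
\int_0^{\theta_n}\!\!\int y^-\,p_u(dy)\,du\le\int\!\!\int_0^\infty y^-e^{uy}\,du\,p_0(dy)=p_0((-\infty,0)).
\]
The same argument applies on $[\theta_1,0]$, with $y^+$ and $p_0((0,\infty))$. Adding the two bounds and using that $w_\mu=0$ outside $I$,
\[
\int f\,d\mu\le1+\int_{\theta_1}^{\theta_n}\!\!\int w_\mu\,dp_u\,du\le1+\int_Iw_\mu A\,d\nu.\qedhere
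\]
\end{proof}

Next, we remove the restriction to finite support. If $\mu'\preceq_c\mu$ and $\mu'(I)=1$, then
\begin{equation}\label{eq:mono}
w_{\mu'}\le w_\mu\qquad\text{and}\qquad D\le w-w_{\mu'}\le w,
\end{equation}
so $(\mu',\nu)$ is irreducible with the same interval $I$. The proof below uses Csisz\'ar's Pythagorean identity for nested linear constraints \cite{Cs}. Finite-dimensional approximations of the martingale constraint are also used in \cite{CXZ}.

\begin{lemma}\label{le:limit}
Let $B<\infty$. Suppose that for every finitely supported $\mu'\preceq_c\mu$ with $\mu'(I)=1$, the potentials of $(\mu',\nu)$ from Lemma~\ref{le:finite} satisfy $\int f\,d\mu'\le B$. Then $(\mu,\nu)$ admits integrable potentials with
\[
f\ge0,\qquad xh(x)\le0,\qquad\int f\,d\mu\le B,\qquad\int|g|\,d\nu\le B+2,\qquad H(\pi^*|\mu\otimes\nu)\le B.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Take a refining sequence of finite partitions of $\R$ into intervals that generates the Borel $\sigma$-field. Let $X_n(x)$ be the $\mu$-barycenter of the cell containing $x$. Then $X_n\in I$ and $X_n(x)\to x$ for $\mu$-a.e.\ $x$, and the law $\mu_n$ of $X_n$ satisfies $\mu_n\preceq_c\mu$. Let $(f_n,g_n,h_n)$ be the normalized potentials of $(\mu_n,\nu)$. Put $F_n=f_n(X_n)\ge0$, $\Theta_n=-h_n(X_n)$ and
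\[
q_n(x,y)=\exp\big[F_n(x)+g_n(y)+\Theta_n(x)(y-X_n(x))\big],\qquad\pi_n=q_n\cdot(\mu\otimes\nu).
\]
Then $\pi_n$ is a coupling of $\mu$ and $\nu$ whose kernel has mean $X_n(x)$, and
\[
H_n:=H(\pi_n|\mu\otimes\nu)=\int F_n\,d\mu+\int g_n\,d\nu\ge0.
\]
From $\int e^{g_n}d\nu=1$ we get $\int g_n\,d\nu\le0$ and $\int g_n^+d\nu\le1$. Hence $H_n\le B$ and $\int|g_n|\,d\nu\le B+2$.

For $j\ge n$ we have $\int\Theta_n(X_j-X_n)\,d\mu=0$. Thus $\int\log q_n\,d\pi_j=H_n$, that is, $H(\pi_j|\pi_n)=H_j-H_n$. In particular, $(H_n)$ increases to a finite limit. By Pinsker's inequality, $q_n$ converges in $L^1(\mu\otimes\nu)$ to some $q$, and along a subsequence also a.e. The measure $\pi^*=q\cdot(\mu\otimes\nu)$ is a coupling, and its entropy is at most $B$ by Fatou's lemma. If $G$ is a cell of one of the partitions, then $\int\1_G(x)(y-x)\,d\pi_j=0$ for all large $j$. As the marginals are fixed, this identity passes to the limit. Hence $\pi^*\in\cM(\mu,\nu)$.

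\emph{Step 2.} We have $(\Theta_n(y-X_n))^+\le q_n+|g_n|$. Integrating against $\mu\otimes\nu$ gives $\int|\Theta_n|\,w(X_n)\,d\mu\le B+3$. Since $w(X_n(x))\to w(x)>0$, Fatou's lemma yields
\[
\liminf_{n\to\infty}\big(F_n(x)+|\Theta_n(x)|+|g_n(y)|\big)<\infty\qquad(\mu\otimes\nu)\text{-a.e.}
\]
It follows that $q>0$ a.e., so $\log q_n$ has a finite limit a.e. Fix a typical $x_0$ and pass to a further subsequence along which $F_n(x_0)$ and $\Theta_n(x_0)$ converge. Then $g_n$ converges $\nu$-a.e.\ to a finite function $g$. For $\mu$-a.e.\ $x$, the affine functions $y\mapsto F_n(x)+\Theta_n(x)(y-X_n(x))$ now converge $\nu$-a.e., and hence at two distinct points. So $F_n$ and $-\Theta_n$ converge $\mu$-a.e.\ to finite functions $f$ and $h$, and $q$ has the form \eqref{eq:gibbs}. The sign conditions pass to the limit, and the integral bounds follow from Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
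By \eqref{eq:mono}, $T(\mu',\nu)\le T(\mu,\nu)$ for all $\mu'$ as in Lemma~\ref{le:limit}. In view of Lemma~\ref{le:key}, that lemma applies with $B=1+2T$. The remaining claims follow from Lemma~\ref{le:verif}.
\end{proof}

We turn to the lower bounds. All of them rest on the next lemma.

\begin{lemma}\label{le:curv}
Suppose that $(\mu,\nu)$ admits integrable potentials, and define
\[
\psi(y):=\log\int e^{f(x)-h(x)(y-x)}\mu(dx).
\]
Then $\psi$ is convex and smooth on $I$, and
\begin{equation}\label{eq:curvFinite}
\int_Iw(k)\psi''(k)\,dk<\infty.
\end{equation}
Moreover, let $a<z<b$ be in $I$ and let $Q\ge4$. If
\[
\min\Big\{\int_{[a,z]}(z-y)\,\nu(dy),\int_{[z,b]}(y-z)\,\nu(dy)\Big\}\ge Q\,D(z),
\]
then
\begin{equation}\label{eq:curv}
\int_a^b(b-k)\psi''(k)\,dk\ge\frac12\log(Q-1)\ge\frac12.
\end{equation}
\end{lemma}

\begin{proof}
The second marginal constraint states that $\psi=-g$ $\nu$-a.e. Thus $\psi$ is a log-Laplace transform that is finite $\nu$-a.e., and hence it is convex, finite on $I$ and smooth there. For $y$ in the closure of $I$,
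\[
\psi(y)\ge\psi(0)+\psi'(0)y+\int_0^y(y-k)\psi''(k)\,dk.
\]
Integrating against $\nu$ gives \eqref{eq:curvFinite}.

The measures $K_y(dx)=e^{f(x)-h(x)(y-x)-\psi(y)}\mu(dx)$ are a version of the conditional law of $x$ given $y$. With $p(y)=K_y((z,\infty))$, formula \eqref{eq:cross} reads
\[
D(z)=\int(y-z)^+(1-p(y))\,\nu(dy)+\int(z-y)^+p(y)\,\nu(dy).
\]
The hypothesis therefore yields $a'\in[a,z)$ and $b'\in(z,b]$ with $p(a')\le1/Q$ and $p(b')\ge1-1/Q$. Now
\[
\int_a^b(b-k)\psi''(k)\,dk\ge\psi(b')-\psi(a')-\psi'(a')(b'-a')=H(K_{a'}|K_{b'}).
\]
By the data processing inequality, the right-hand side is at least the relative entropy between the Bernoulli laws with parameters $p(a')$ and $p(b')$. The latter is at least $(1-2/Q)\log(Q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Sufficiency is Theorem~\ref{thm:main}. Suppose that $(\mu,\nu)$ admits integrable potentials, and set
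\[
r(y):=\sqrt{8D(y)/(\kappa\rho(y))},\qquad J(y):=[y-r(y),y+r(y)].
\]
Let $S$ be the set of points $y$ covered by Assumption~\ref{ass:reg} for which $6r(y)\le\kappa s(y)$. Since $s^2/r^2=\kappa w/(8D)$, the ratio $w/D$ is $\nu$-essentially bounded on $I\setminus S$. On $S$ we have $\rho/D=8/(\kappa r^2)$. It thus suffices to prove $\int_Sw/r^2\,dy<\infty$.

Let $y\in S$ and $|z-y|\le3r(y)$. Then $\rho\ge\kappa\rho(y)$ within distance $\kappa s(y)/2$ of $z$, so
\begin{equation}\label{eq:wComp}
w(z)\ge\frac{\kappa\rho(y)}2\Big(\frac{\kappa s(y)}2\Big)^2=c_0w(y),\qquad c_0:=\kappa^3/8.
\end{equation}
Apply Lemma~\ref{le:curv} to the triple $y-r(y)<y<y+r(y)$. Both integrals in its hypothesis are at least $\kappa\rho(y)r(y)^2/2=4D(y)$. Hence \eqref{eq:curv} and \eqref{eq:wComp} give
\begin{equation}\label{eq:local}
\int_{J(y)}w\psi''\,dk\ge\frac{c_0}4\,\frac{w(y)}{r(y)}.
\end{equation}

Fix $n$ and let $S_n=\{y\in S:|y|\le n,\ r(y)\ge1/n\}$. We select points $y_1,y_2,\dots$ successively. Among all $y\in S_n$ for which $J(y)$ is disjoint from $J(y_1),\dots,J(y_{i-1})$, choose $y_i$ such that $r_i:=r(y_i)$ is at most twice the infimum of $r$ over these points. The procedure stops after finitely many steps.

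Given $y\in S_n$, let $i$ be the first index such that $J(y)$ meets $J(y_i)$. Then $r_i\le2r(y)$ and $|y-y_i|\le3r(y)$, so $c_0w(y)\le w(y_i)$ by \eqref{eq:wComp}. Using \eqref{eq:local} and the disjointness of the intervals $J(y_i)$,
\[
\int_{S_n}\frac w{r^2}\,dy\le\frac9{c_0}\sum_i\int_\R\frac{w(y_i)\,dy}{\max\{r_i,|y-y_i|\}^2}=\frac{36}{c_0}\sum_i\frac{w(y_i)}{r_i}\le\frac{144}{c_0^2}\int_Iw\psi''\,dk.
\]
Letting $n\to\infty$ and recalling \eqref{eq:curvFinite} completes the proof.
\end{proof}

For Theorem~\ref{thm:stable} we need to know that the test is unaffected when the integrating measure is changed by an amount of order $D$. This follows from a Picone-type integration by parts.

\begin{lemma}\label{le:stab}
Let $\nu_1,\nu_2$ be centered laws such that $E:=2w_{\nu_1}-w_\mu-w_{\nu_2}$ satisfies $D\le E\le2D$. If $w/D$ is $\nu_1$-integrable on $[0,t_+)$, then it is $\nu_2$-integrable there. The same holds on $(t_-,0]$.
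\end{lemma}

\begin{proof}
The function $\gamma:=\log(2w/E)$ is nonnegative and locally Lipschitz on $I$, and $E'/E=w'/w-\gamma'$. Let $\zeta:I\to[0,1]$ be Lipschitz with compact support and $\zeta(0)=1$, increasing to the left of $0$ and decreasing to the right. Integration by parts against the measure $E''$ gives
\begin{align*}
\int\zeta^2\frac wE\,E''(dk)&=-\int(2\zeta\zeta'+\zeta^2\gamma')(w'-w\gamma')\,dk\\
&=\int w\big[(\zeta\gamma'+\zeta')^2-(\zeta')^2\big]\,dk-\int w'\big(\zeta^2(1+\gamma)\big)'\,dk+\int\gamma\,w'(\zeta^2)'\,dk.
\end{align*}
The last term is nonnegative because $w'$ and $\zeta'$ have the same sign. Since $w''=\nu-\delta_0$, the middle term, with its sign, equals $\int\zeta^2(1+\gamma)\,d\nu-1-\gamma(0)$. As $E''=2\nu_1-\mu-\nu_2$, we conclude that
\[
\int\zeta^2\frac wE\,d\nu_2\le2\int\zeta^2\frac wE\,d\nu_1+\int w(\zeta')^2\,dk+1+\gamma(0).
\]
Keep $\zeta$ fixed on the negative half-line. On the positive half-line, let $\zeta=1$ on $[0,b]$ and let it decrease linearly to zero on $[b,b+l]$, where $l=\min\{1,(t_+-b)/2\}$. Since $w(b)\le\min\{w(0),t_+-b\}$, we have $\int_0^\infty w(\zeta')^2dk\le\max\{w(0),2\}$. Letting $b\uparrow t_+$ proves the claim on $[0,t_+)$. The other half is symmetric.
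\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $T(\mu,\nu)<\infty$ and let $(\mu',\nu')$ be intermediate. This pair has the same interval $I$. Lemma~\ref{le:stab} with $\nu_1=\nu$ and $\nu_2=\nu'$ shows that $T(\mu',\nu')\le c^{-1}\int_Iw/D\,d\nu'<\infty$, so Theorem~\ref{thm:main} applies.

Conversely, let $T(\mu,\nu)=\infty$. By symmetry we may assume that $\int_{[0,t_+)}w/D\,d\nu=\infty$. By Remark~\ref{rk:compare}(a), $t_+$ is not an atom of $\nu$. We construct an intermediate pair without integrable potentials.

\emph{Step 1: A grid.} For $0\le a<b<t_+$ and $z\in[a,b]$, the chord of $C_\nu$ over $[a,b]$ exceeds $C_\nu(z)$ by
\begin{equation}\label{eq:chord}
e_{a,b}(z)=\int_{(a,b)}\frac{(y\wedge z-a)(b-y\vee z)}{b-a}\,\nu(dy)\le b-a.
\end{equation}
Let $k_0=0$, and let $k_{i+1}$ be the supremum of all $b\in(k_i,t_+)$ such that $e_{k_i,b}\le D/2$ on $[k_i,b]$. We claim that $k_{i+1}<t_+$. Otherwise the limit of the chords as $b\uparrow t_+$ would be at most $\frac32C_\nu$ on $[k_i,t_+)$. If $t_+=\infty$, this limit is a positive constant, whereas $C_\nu(z)\to0$. If $t_+<\infty$, it is a positive multiple of $t_+-z$, whereas $C_\nu(z)=o(t_+-z)$. This proves the claim.

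By continuity and maximality, $e_{k_i,k_{i+1}}\le D/2$ on $[k_i,k_{i+1}]$, with equality at some interior point $\bar z_i$. In particular, $l_i:=k_{i+1}-k_i\ge D(\bar z_i)/2$, which forces $k_i\uparrow t_+$.

Define $\nu^\sharp$ by moving the $\nu$-mass in each $(k_i,k_{i+1})$ to the two endpoints while preserving its mean. Then $C_{\nu^\sharp}$ is the linear interpolation of $C_\nu$ on the grid, and it equals $C_\nu$ outside $(0,t_+)$. The gap $D^\sharp:=C_{\nu^\sharp}-C_\mu$ lies between $D$ and $\frac32D$ and is concave on each $[k_i,k_{i+1}]$. Lemma~\ref{le:stab} with $\nu_1=\nu^\sharp$ and $\nu_2=\nu$ yields
\begin{equation}\label{eq:sumInf}
\sum_{i\ge1}\frac{w(k_i)}{r_i}=\infty,\qquad\text{where }r_i:=\frac{D(k_i)}{\nu^\sharp(\{k_i\})}\in(0,\infty].
\end{equation}

\emph{Step 2: A spread of $\nu$.} We find a law $\tilde\nu\succeq_c\nu$ with $C_{\tilde\nu}-C_\mu\le\frac94D$, together with points $a_i<z_i<b_i$ in $[0,t_+)$, such that the intervals $(a_i,b_i)$ are disjoint and $\tilde\nu$-null, and
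\begin{equation}\label{eq:tilde}
\min\big\{\tilde\nu(\{a_i\})(z_i-a_i),\ \tilde\nu(\{b_i\})(b_i-z_i)\big\}\ge\frac{D(z_i)}2,\qquad\sum_i\frac{w(a_i)}{b_i-a_i}=\infty.
\end{equation}
If $\sum_iw(k_i)/l_i=\infty$, take $\tilde\nu=\nu^\sharp$ and $(a_i,z_i,b_i)=(k_i,\bar z_i,k_{i+1})$. The first part of \eqref{eq:tilde} then follows from \eqref{eq:chord}.

Suppose instead that $\sum_iw(k_i)/l_i<\infty$. As $w(k_i)$ is decreasing, the series \eqref{eq:sumInf} still diverges when restricted to the indices with $3r_i\le\min\{l_{i-1},l_i\}$. For these indices, split the atom of $\nu^\sharp$ at $k_i$ equally between $a_i=k_i-r_i$ and $b_i=k_i+r_i$, and put $z_i=k_i$. The resulting law $\tilde\nu$ satisfies \eqref{eq:tilde}. At $z\in[a_i,b_i]$, the call function has increased by
\[
\tfrac12D(k_i)\big(1-|z-k_i|/r_i\big)\le\tfrac12D^\sharp(z),
\]
where we used the concavity of $D^\sharp$ on both sides of $k_i$. Hence $C_{\tilde\nu}-C_\mu\le\frac32D^\sharp\le\frac94D$.

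\emph{Step 3: The intermediate pair.} Let $\nu'=\frac23\mu+\frac13\tilde\nu$ and $\bar\mu=\frac1{18}\mu+\frac{17}{18}\nu'$. Then
\[
\mu\preceq_c\bar\mu\preceq_c\nu'\preceq_c\nu\qquad\text{and}\qquad D/54\le C_{\nu'}-C_{\bar\mu}\le D/24.
\]
The law $\bar\mu$ may have an atom at $t_-$, which we remove as follows. Let $\hat C$ equal $C_{\bar\mu}$ on $[0,\infty)$, continued to $(-\infty,0)$ by its right tangent at $0$. Define $\mu'$ by $C_{\mu'}=\max\{C_\mu,\hat C\}$. Then $\mu\preceq_c\mu'\preceq_c\bar\mu$, and $C_{\mu'}=C_{\bar\mu}$ on $[0,\infty)$.

If $t_-$ is finite, then $\hat C(t_-)<C_{\bar\mu}(t_-)=C_\mu(t_-)$, because $\bar\mu$ charges $(t_-,0]$. Hence $\mu'=\mu$ near $t_-$. Moreover, $\mu'$ has no atom at $t_+$, since $\nu$ has none and $\mu'\preceq_c\nu$. Thus $\mu'(I)=1$, and $(\mu',\nu')$ is intermediate with $c=1/54$.

Suppose that $(\mu',\nu')$ admits integrable potentials, and apply Lemma~\ref{le:curv} to this pair. By \eqref{eq:tilde}, its hypothesis holds at $(a_i,z_i,b_i)$ with $Q=4$: both integrals are at least $D(z_i)/6$, and the gap at $z_i$ is at most $D(z_i)/24$. On $[a_i,b_i]$ the function $w_{\tilde\nu}$ is affine and nonnegative, so that
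\[
w_{\nu'}(k)\ge\frac13w_{\tilde\nu}(k)\ge\frac{w(a_i)}3\,\frac{b_i-k}{b_i-a_i}.
\]
Now \eqref{eq:curv} and \eqref{eq:tilde} give $\int_Iw_{\nu'}\psi''\,dk\ge\frac16\sum_iw(a_i)/(b_i-a_i)=\infty$, contradicting \eqref{eq:curvFinite}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:counter}]
We may assume that the right end $t_+$ of the support is infinite or is not an atom. Choose $0=k_0<k_1<\dots\uparrow t_+$ with $\nu((k_{i-1},k_i))>0$ and $\nu((k_i,\infty))\le2^{-i}$ for $i\ge1$. Let $\mu_j\preceq_c\nu$ be obtained by collapsing the mass of $\nu$ on each of the intervals
\[
(-\infty,k_j],\quad(k_j,k_{j+1}],\quad(k_{j+1},k_{j+2}],\quad\dots
\]
to its barycenter. Set $\mu=\sum_{j\ge1}\eps_j\mu_j$, where $\sum_j\eps_j=1$ and $0<\eps_j\le2^{-j}$ for $j\ge2$.

Since $w_{\mu_j}\to0$, we have $\{D>0\}=\{w>0\}$. This interval contains all atoms of $\mu$, so $(\mu,\nu)$ is irreducible. It therefore has a martingale coupling equivalent to $\mu\otimes\nu$. The masses of the atoms of $\mu$ are bounded by two geometric sequences, so $\mu$ has finite Shannon entropy. That entropy bounds $H(\pi|\mu\otimes\nu)$ for every coupling $\pi$.

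As $C_{\mu_j}(k_i)=C_\nu(k_i)$ for $j\le i$, we have $D(k_i)\le w(0)\sum_{j>i}\eps_j$. At the triple $(k_{i-1},k_i,k_{i+1})$, the two integrals in the hypothesis of Lemma~\ref{le:curv} are positive and do not depend on $(\eps_j)$. If $\eps_j\to0$ fast enough, the hypothesis thus holds for each $i\ge1$ with a constant $Q_i\ge4$ such that
\[
\frac{w(k_{i+1})\log(Q_i-1)}{2(k_{i+1}-k_{i-1})}\ge1.
\]
If integrable potentials existed, \eqref{eq:curv} would give $\int_{k_{i-1}}^{k_{i+1}}w\psi''\,dk\ge1$ for all $i$. This contradicts \eqref{eq:curvFinite}.
\end{proof}

\section{Closing Remarks}\label{se:closing}

Integrability can fail even for bounded marginals with polynomial densities.

\begin{example}
Let $\nu$ be uniform on $[-1,1]$, so that $w(y)=(1-|y|)^2/4$ there. Fix $p\ge2$ and let $D(y)=\eps(1-y^2)^p$ on $[-1,1]$. For small $\eps>0$, the function $\frac12-D''$ is a positive probability density on $[-1,1]$. It defines a law $\mu$ such that $(\mu,\nu)$ is irreducible with gap $D$. The support condition of \cite{NW} fails for every $p$. As $w/D$ is comparable to $(1-|y|)^{2-p}$, Theorem~\ref{thm:necessary} shows that integrable potentials exist if and only if $p<3$.
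\end{example}

When $\nu$ is carried by a lattice, a small gap is much less costly.

\begin{proposition}\label{pr:lattice}
Let $\nu$ be concentrated on $\Z$, with weights $\nu_k>0$. Suppose that $\nu_{k+1}/\nu_k$ and $\nu_{-k-1}/\nu_{-k}$ lie in a compact subset of $(0,1)$ for all large $k$. Then an irreducible pair $(\mu,\nu)$ admits integrable potentials if and only if $\int\log(w/D)\,d\nu<\infty$.
\end{proposition}

\begin{proof}
The quantities $w(k)$, $\nu_k$ and $\nu_{k\pm1}$ are comparable, uniformly in $k\in\Z$. Suppose that integrable potentials exist, and put $Q_k=\min\{\nu_{k-1},\nu_{k+1}\}/D(k)$. Whenever $Q_k\ge4$, Lemma~\ref{le:curv} at $(k-1,k,k+1)$ gives $\int_{k-1}^{k+1}w\psi''\ge c\,\nu_k\log(Q_k-1)$, with $c>0$ independent of $k$. Summing over $k$ and using \eqref{eq:curvFinite} proves necessity.

For sufficiency, first let $\mu$ have finite support, as in Lemma~\ref{le:key}. Fix $k\in\Z$ and put $\delta=D(k)/\nu_k$. By \eqref{eq:cross} and $\sum_ia_i\pi^*_{x_i}(\{k\})=\nu_k$, there is $i$ with $v(x_i,k)\ge\delta\,\pi^*_{x_i}(\{k\})$. Since $e^{sj}\ge je^s$ for $s\ge1$ and integers $j\ge1$,
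\[
\int e^{s(y-k)}\,\pi^*_{x_i}(dy)\ge\pi^*_{x_i}(\{k\})\big(1+\delta e^{|s|}\1_{|s|\ge1}\big).
\]
Inserting this in \eqref{eq:A} gives $\nu_kA(k)\le2+2\log(1+1/\delta)$. Lemma~\ref{le:key} now yields
\[
\int f\,d\mu\le1+2\sum_{k\in\Z}w(k)\big[1+\log\big(1+\nu_k/D(k)\big)\big].
\]
For general $\mu$ with $\int\log(w/D)\,d\nu<\infty$, the right-hand side is finite. By \eqref{eq:mono}, it can serve as the constant $B$ in Lemma~\ref{le:limit}.
\end{proof}

For such a law $\nu$, let $D$ be the linear interpolation of the values $D(k)=\eps\nu_k^2$, $k\in\Z$. For small $\eps>0$, the measure $\mu=\nu-D''$ is a centered law and $(\mu,\nu)$ is irreducible. Here $T(\mu,\nu)=\infty$, and yet Proposition~\ref{pr:lattice} provides integrable potentials. So Theorem~\ref{thm:necessary} is false without Assumption~\ref{ass:reg}, and the intermediate pairs in Theorem~\ref{thm:stable} cannot be replaced by $(\mu,\nu)$ alone. If $T(\mu,\nu)=\infty$ and $\nu$ is neither regular nor of the above lattice type, we do not have an exact criterion for the individual pair.

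\end{document}
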